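\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\mean}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{remark}{section}

\begin{document}

\title[Instability of periodic NLS from conservation laws]
{Instability of the periodic nonlinear Schr\"odinger equation from its conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the equation $-iu_t+u_{xx}=\pm|u|^{p-1}u$ on the circle, with $p\ge3$ odd.
Christ, Colliander and Tao proved that for $s<0$ its solution map is discontinuous from
$H^s$ to the distributions, and that for $p\ge5$ even an arbitrarily small constant
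perturbation of suitable small data has an immediate effect on the mean of the solution.
We give a short proof of both theorems, for all these powers and both signs at once.
Conservation of mass, momentum and energy confines the solution with datum $a+be^{iNx}$
to two Fourier modes of fixed amplitudes for all time, up to an error $O(1/N)$.
Its mean is then found by averaging the equation. No approximate solution has to be
constructed or compared with the true one.
\end{abstract}

\maketitle

{\small
\begin{quote}
Happy families are all alike. \emph{L.~N.~Tolstoy}
\end{quote}
}
\medskip

\section{Two instability theorems and three conservation laws}

Conservation laws are normally used to show that a solution is stable. They control
amplitudes, however, and leave phases free, so they can equally well be used to exhibit an
instability that lives in a phase. In this note we treat in this way the instability found
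by Christ, Colliander and Tao \cite{cct} for the Cauchy problem
\begin{equation}\label{NLS}\tag{NLS}
\left\{
\begin{aligned}
-iu_t+u_{xx}&=\omega|u|^{p-1}u,\\
u(0,x)&=f(x).
\end{aligned}
\right.
\end{equation}
Here $x\in\T=\R/2\pi\Z$, $\omega=\pm1$, and $p=2m+1\ge3$ is an odd integer. We write
\[
\mean{f}:=\frac1{2\pi}\int_\T f\,dx,\qquad
\hat f(n):=\mean{fe^{-inx}},\qquad
\|f\|_{H^s}^2:=\sum_{n\in\Z}(1+|n|)^{2s}|\hat f(n)|^2 .
\]

The cubic problem is globally well-posed in $H^s(\T)$ for $s\ge0$ \cite{bourgain}.
For $s<0$, plane waves show that the solution map is not uniformly continuous on bounded
sets \cite{bgt}; see also \cite{cct1}. The main result of \cite{cct} is that continuity
itself fails, for every $p$, even if one observes only the mean of the solution.

\begin{theorem}\label{thm:one}
Let $p\ge3$ be odd, $\omega=\pm1$, $s<0$ and $\rho>0$. There is a smooth solution $u$ of
\eqref{NLS} on $[0,\infty)\times\T$, with $\|u(0)\|_{H^s}=\rho$, which has the following
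property. For all $\delta,\tau>0$, some smooth solution $\tilde u$ on $[0,\infty)\times\T$
satisfies
\[
\|u(0)-\tilde u(0)\|_{H^s}<\delta
\qquad\text{and}\qquad
|\mean{u(\tau)}-\mean{\tilde u(\tau)}|>\rho .
\]
\end{theorem}

From the quintic equation onwards, the two data may be taken close in $C^\infty$, provided
that both are allowed to depend on $\delta$ and $\tau$.

\begin{theorem}\label{thm:two}
Let $p\ge5$ be odd, $\omega=\pm1$, $s<0$ and $\rho,\delta,\tau>0$. There are smooth
solutions $u_1,u_2$ of \eqref{NLS} on $[0,\infty)\times\T$ whose data differ by a constant
of modulus at most $\delta$, and which satisfy
\[
\|u_1(0)\|_{H^s}+\|u_2(0)\|_{H^s}\le\rho
\qquad\text{and}\qquad
|\mean{u_1(\tau)}-\mean{u_2(\tau)}|>\rho/2 .
\]
\end{theorem}

Theorems 1 and 2 of \cite{cct} ask for a separation $c\rho$ of the means at some time in
$[0,\delta]$. They follow on taking $\tau=\delta$, with $c=1$ and $c=1/2$ respectively.

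We know of three earlier approaches. In \cite{cct} one writes down a two-mode approximate
solution, solves an inhomogeneous linear equation to remove its nonresonant error, compares
the result with the true solution by Gronwall's inequality, and rescales. This is carried
out for $p=3$ and $p=5$ and outlined for the other powers. Carles, Dumas and Sparber
\cite{cds} deduce both theorems, together with discontinuity at a fixed time, from
multiphase geometric optics in the Wiener algebra. That too requires an analysis of
resonances, an integration by parts in time, and a stability estimate for the approximation.
Molinet \cite{molinet} uses no approximate solution and obtains discontinuity at every
nonzero point of $L^2$, but his argument is specific to $p=3$ and rests on Bourgain's $L^2$
theory and trilinear estimates in $X^{s,b}$ spaces. Other forms of ill-posedness below
$L^2$ have been established since, including nonexistence for the cubic equation
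\cite{guooh} and norm inflation \cite{ck,kishimoto}; we do not address these.

We keep the data $a+be^{iNx}$ of \cite{cct}, and the mechanism identified there: the high
mode changes the speed at which the mean rotates. What we replace is the analysis of the
solution. Its frequencies lie in $N\Z$, and on that set the weight $n(n-N)$ vanishes at $0$
and $N$ and is at least $2N^2$ everywhere else. This weight is the symbol of the quadratic
part of the conserved quantity
\[
\text{energy}-N\cdot\text{momentum},
\]
whose remaining part is $O(1)$. Hence the other modes can never grow, and mass and momentum
then determine the amplitudes of the two that are left. We never have to estimate the
difference of two evolutions, and we need no oscillatory integrals and no rescaling.

Related ideas occur elsewhere. The closest precedent is the work of Burq, G\'erard and
Tzvetkov on the sphere \cite{bgt} (see also \cite[\S3]{tzvetkov}). There a symmetry and the
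conservation of mass and energy keep a solution near a \emph{single} spherical harmonic,
and the phase is found by projecting the equation on that harmonic. Our argument is a
two-mode version of that strategy, with momentum as the extra ingredient. Gallay and
H\u{a}r\u{a}gu\c{s} \cite{gh} combine the same three invariants, within the
Grillakis--Shatah--Strauss framework, to prove orbital stability of the small periodic
waves of the cubic equation, which have two modes to leading order. It is also familiar in
the physics of weakly interacting condensates on a ring that minimizing the energy at fixed
angular momentum selects two adjacent modes; see for instance \cite{smjk}.

We take for granted only the classical local existence theorem:
\emph{for $f\in C^\infty(\T)$, \eqref{NLS} has a unique smooth solution on a maximal time
interval $[0,T)$, and $T=\infty$ if $\|u(t)\|_{H^1}$ is bounded on $[0,T)$.}\footnote{This
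is the contraction mapping argument in the algebra $H^1(\T)$, together with persistence of
regularity; see e.g.\ \cite[\S3.3]{tao}. It uses no dispersive estimate.}
A smooth solution conserves the mass, momentum and energy
\begin{gather*}
M=\sum_n|\hat u(n)|^2,\qquad P=\sum_n n|\hat u(n)|^2,\\
E=\sum_n n^2|\hat u(n)|^2+\frac{\omega}{m+1}\mean{|u|^{p+1}},
\end{gather*}
as one checks by multiplying the equation by $i\bar u$, $\bar u_x$ and $\bar u_t$
respectively, integrating over $\T$, and taking real parts.

\section{Discontinuity for every odd power}

Fix $a,b>0$, and put $R:=a+b+4$ and $K:=R^{m+1}$. In the next two statements $N>K$ is an
integer and $u$ is the solution of \eqref{NLS} with
\[
u(0,x)=a+be^{iNx}.
\]

\begin{lemma}\label{lem:confine}
The solution $u$ exists for all $t\ge0$. For each such $t$ there are $\alpha,\beta\in\C$
with $|\alpha|=a$ and $|\beta|=b$ such that
\[
\|u(t)-\alpha-\beta e^{iNx}\|_{L^\infty}\le 4K/N .
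\]
\end{lemma}

\begin{proof}
By uniqueness $u$ has period $2\pi/N$ in $x$, so on its interval of existence we may write
$u(t,x)=\sum_{k\in\Z}c_k(t)e^{ikNx}$. Since $k(k-1)\ge0$ for integers $k$, we can define
\[
D(t):=\Big(\sum_k k(k-1)|c_k(t)|^2\Big)^{1/2}.
\]
This function is continuous, and $D(0)=0$. Conservation of $M-P/N$, $P/N$ and $E-NP$ reads
\begin{gather}
\sum_k(1-k)|c_k|^2=a^2,\qquad \sum_k k|c_k|^2=b^2,\label{eq:MP}\\
N^2D(t)^2=\frac{\omega}{m+1}\Big(\mean{|u(0)|^{p+1}}-\mean{|u(t)|^{p+1}}\Big).\label{eq:E}
\end{gather}

For $k\ne0,1$, both $|k|$ and $|1-k|$ are at most $k(k-1)$. So \eqref{eq:MP} gives
\[
\big||c_0|^2-a^2\big|\le D^2,\qquad \big||c_1|^2-b^2\big|\le D^2 .
\]
Since $(y-z)^2\le|y^2-z^2|$ for $y,z\ge0$, there are $\alpha,\beta$ of moduli $a,b$ with
$|c_0-\alpha|\le D$ and $|c_1-\beta|\le D$. Moreover $\sum_{k\ne0,1}\frac1{k(k-1)}=2$, so
$\sum_{k\ne0,1}|c_k|\le\sqrt2\,D$ by Cauchy--Schwarz. Adding these bounds,
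\begin{equation}\label{eq:sup}
\|u(t)-\alpha-\beta e^{iNx}\|_{L^\infty}\le4D(t).
\end{equation}

At any time when $D(t)\le1$, \eqref{eq:sup} gives $|u(t)|\le R$. Both means in \eqref{eq:E}
then lie in $[0,K^2]$, and so $D(t)\le K/N<1$. Thus $D$ never takes the value $1$, and by
continuity $D\le K/N$ for as long as the solution exists. In particular
$\mean{|u_x|^2}=N^2(D^2+b^2)$ stays bounded, as does the mass, so $u$ is global. The
estimate follows from \eqref{eq:sup}.
\end{proof}

The lemma says nothing about the phases of $\alpha$ and $\beta$, but we can compute the
mean without knowing them. Its angular speed is given by the polynomial found in \cite{cct},
\begin{equation}\label{eq:lambda}
\lambda(a,b):=\sum_{j=0}^m\binom{m+1}{j}\binom mj a^{2m-2j}b^{2j}.
\end{equation}

\begin{proposition}\label{prop:mean}
There is a constant $C$, depending only on $a,b,p$, such that
\[
\big|\mean{u(t)}-ae^{i\omega\lambda(a,b)t}\big|\le Ct/N\qquad\text{for all }t\ge0 .
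\]
\end{proposition}

\begin{proof}
Write $\lambda=\lambda(a,b)$ and $G(z):=|z|^{2m}z-\lambda z$. Fix $t$, and let
$v=\alpha+\beta e^{iNx}$ be given by Lemma~\ref{lem:confine}. By the binomial theorem the
constant term of $v^{m+1}\bar v^m$ is $\lambda\alpha$. In other words, $\mean{G(v)}=0$.
On the other hand, averaging \eqref{NLS} over $\T$ gives
$\frac{d}{dt}\mean u=i\omega\mean{|u|^{2m}u}$. Therefore
\[
\Big|\frac d{dt}\Big(e^{-i\omega\lambda t}\mean{u(t)}\Big)\Big|
=|\mean{G(u(t))}|=|\mean{G(u(t))-G(v)}|\le\frac{4KL}{N},
\]
where $L$ is the Lipschitz constant of $G$ on the disc $|z|\le R$, which contains the
values of $u(t)$ and of $v$. The resulting bound holds for every $t$ and does not involve
$v$. Integrate it, using $\mean{u(0)}=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take the spatially constant solution $u(t,x)=\rho e^{i\omega\rho^{2m}t}$. Since
$\lambda(\rho,b)$ is continuous in $b$ and tends to infinity with $b$, we can fix $b>0$ so
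that $\tau(\lambda(\rho,b)-\rho^{2m})$ is an odd multiple of $\pi$. Let $\tilde u$ be the
solution with datum $\rho+be^{iNx}$. As $N\to\infty$,
\[
\|u(0)-\tilde u(0)\|_{H^s}=b(1+N)^s\to0,
\]
while $\mean{\tilde u(\tau)}\to-\mean{u(\tau)}$ by Proposition~\ref{prop:mean}. The
distance between the two means thus tends to $2\rho$, and any sufficiently large $N$ will do.
\end{proof}

\section{Constant perturbations for the quintic and higher powers}

When $m\ge2$, the polynomial \eqref{eq:lambda} contains the mixed term $a^2b^{2m-2}$, so a
large $b$ magnifies the effect of a small change in $a$. (For $m=1$ it equals $a^2+2b^2$
and has no such term.) No further analysis of the equation is needed.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $a_1:=\rho/4$ and $a_2:=a_1+\min(\delta,\rho/4)$. Every term of \eqref{eq:lambda} is
nondecreasing in $a$. Keeping only the term $j=m-1$, we get
\[
\lambda(a_2,b)-\lambda(a_1,b)\ge(a_2^2-a_1^2)\,b^{2m-2},
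\]
which tends to infinity with $b$. We can therefore fix $b>0$ so that
$\tau(\lambda(a_2,b)-\lambda(a_1,b))$ is an odd multiple of $\pi$. Let $u_1,u_2$ be the
solutions with data $a_1+be^{iNx}$ and $a_2+be^{iNx}$. These data differ by the constant
$a_2-a_1\le\delta$, and for large $N$
\[
\|u_1(0)\|_{H^s}+\|u_2(0)\|_{H^s}\le\tfrac34\rho+2b(1+N)^s\le\rho .
\]
By Proposition~\ref{prop:mean},
$|\mean{u_1(\tau)}-\mean{u_2(\tau)}|\to a_1+a_2>\rho/2$ as $N\to\infty$.
\end{proof}

\begin{remark}
The numbers $k^2-k$ are present in \cite{cct} too, where they measure how far the error
terms are from resonance. That proof uses the fact that they are nonzero for $k\ne0,1$;
ours uses the fact that they are positive. One consequence is that the error in
Proposition~\ref{prop:mean} grows only linearly. For fixed $a,b$ it is small for $t=o(N)$,
whereas the Gronwall argument reaches times of order $\log N$. On the other hand, a nonzero
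quadratic weight cannot vanish at three frequencies, so our method does not cover the
general data treated in \cite{cds,molinet}.
\end{remark}

\begin{remark}
The same argument proves Theorem~\ref{thm:one} for all real $p>1$ and
Theorem~\ref{thm:two} for all real $p>3$. Put $m=(p-1)/2$ and consider only $b\ge a+5$.
Replace the nonlinearity by $g(|u|^2)u$, where $g$ is smooth and real and $g(r)=r^m$ for
$r\ge1$. The local theory and the conservation laws hold for this smooth nonlinearity, with
a potential energy density that is unchanged where $|u|\ge1$. Whenever $D(t)\le1$,
\eqref{eq:sup} gives $|u(t)|\ge b-a-4\ge1$, so \eqref{eq:E} is valid at all the times at
which it was used. Hence Lemma~\ref{lem:confine} holds, and $u$ is a smooth solution of the
original equation. Next, with $w=\alpha\beta^{-1}e^{-iNx}$ we have $|w|<1$ and
$|v|^{2m}v=b^{2m}\beta e^{iNx}(1+w)^{m+1}(1+\bar w)^m$. The binomial series shows that
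Proposition~\ref{prop:mean} holds with
\begin{align*}
\lambda(a,b)&=\sum_{j\ge0}\binom{m+1}{j+1}\binom mj a^{2j}b^{2m-2j}\\
&=(m+1)b^{2m}+\tfrac12m^2(m+1)a^2b^{2m-2}+O(b^{2m-4})\qquad(b\to\infty).
\end{align*}
Thus $\lambda(\rho,b)\to\infty$ if $m>0$, and $\lambda(a_2,b)-\lambda(a_1,b)\to\infty$ if
$m>1$. Apart from continuity in $b$, this is all that the proofs of the two theorems
require of $\lambda$.
\end{remark}

\end{document}
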